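\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{titlesec,hyperref}
\titleformat{\subsection}{\it}{\thesubsection.\enspace}{1pt}{}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\jq}{\langle q\rangle}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\Bs}{\dot B^{-\sigma}_{2,\infty}}
\newcommand{\Bss}{\dot{\mathcal B}^{-\sigma}_{2,\infty}}

\begin{document}
\title{Sharp large time behavior of a micro-macro model for compressible polymeric fluids}
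\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\hrule

\begin{abstract}
We determine the decay rates of global strong solutions to a micro-macro model for compressible polymeric fluids in $\R^d$, $d\geq2$. With no low-frequency assumption, we compare the solution and all its derivatives with a linear Navier-Stokes flow of enhanced viscosity, and we show that the high frequencies decay faster than any power of $t$. For $0<\sigma\leq1+\frac d2$, the velocity decays like $t^{-\frac\sigma2}$ if and only if an effective initial datum belongs to $\Bs$. The polymer perturbation then gains a factor $t^{-\frac12}$ at every order of differentiation, including the highest. We also characterize two-sided bounds and prove that the range of $\sigma$ is sharp. Beyond this range the decay is governed by a nonlinear asymptotic datum, and every algebraic rate occurs.

\vspace*{5pt}
\noindent{\it 2020 Mathematics Subject Classification}: 35Q35, 35B40, 76A10, 76N10.

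\vspace*{5pt}
\noindent{\it Keywords}: Compressible polymeric fluids; decay characterization; effective viscosity; highest order derivatives.
\end{abstract}

\tableofcontents

\section{Introduction}
The subject of this paper is the Navier-Stokes-Fokker-Planck system
\begin{align}\label{eq0}
\left\{\begin{array}{l}
\varrho_t+\dv(\varrho u)=0,\\[1ex]
(\varrho u)_t+\dv(\varrho u\otimes u)-\dv\Sigma(u)+\nabla\varrho^\gamma=\dv\tau,\\[1ex]
\psi_t+u\cdot\nabla\psi=\dv_q[-\nabla u\,q\psi+\nabla_q\psi+\nabla_q\cU\psi],\\[1ex]
\tau_{ij}=\int_{\R^d}q_j\,\partial_{q_i}\cU\,\psi\,dq,
\end{array}\right.
\end{align}
with $x,q\in\R^d$ and $d\geq2$. It goes back to N. Jiang, Y. Liu and T.-F. Zhang \cite{JLZ}, and we take it in the form and normalization of W. Deng, W. Luo and Z. Yin \cite{DLY1,DLY2}. The unknowns are the density $\varrho$, the velocity $u$ and the probability distribution $\psi$ of the polymer elongation $q$. We have $\gamma\geq1$ and $\Sigma(u)=\mu(\nabla u+\nabla u^T)+\mu'\dv u\,I$, where $\mu>0$ and $2\mu+\mu'>0$. Our index conventions are $(\nabla u)_{ij}=\partial_ju_i$ and $(\dv\tau)_i=\partial_j\tau_{ij}$.

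Set $\psi_\infty=e^{-\cU}/\int e^{-\cU}dq$. As in \cite{JLZ,DLY1,DLY2}, the potential satisfies, for some $\delta\in(0,1)$ and $k=1,2,3$,
\begin{align}\label{pot}
\left\{\begin{array}{l}
|q|\lesssim1+|\nabla_q\cU|,\quad\Delta_q\cU\leq C+\delta|\nabla_q\cU|^2,\quad\int(|\nabla_q\cU|^2+|q|^4)\psi_\infty dq<\infty,\\[1ex]
|\nabla_q^k(q\nabla_q\cU)|\lesssim1+|q||\nabla_q\cU|,\quad\int|\nabla_q^k(q\nabla_q\cU\sqrt{\psi_\infty})|^2dq<\infty,\\[1ex]
|\nabla_q^k(\Delta_q\cU-\frac12|\nabla_q\cU|^2)|\lesssim1+|\nabla_q\cU|^2.
\end{array}\right.
\end{align}
The Hookean potential $\frac12|q|^2$ is an example, but $\cU$ need not be radial. Writing $\varrho=1+\rho$ and $\psi=\psi_\infty(1+g)$ turns \eqref{eq0} into
\begin{align}\label{eq1}
\left\{\begin{array}{l}
\rho_t+\dv u=-\dv(\rho u),\\[1ex]
u_t+\gamma\nabla\rho-\dv\Sigma(u)-\dv\tau(g)=G,\\[1ex]
g_t+\cL g-\Phi:\nabla u=H,
\end{array}\right.
\end{align}
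with data $(\rho_0,u_0,g_0)$. Here
\begin{gather*}
\cL g=-\psi_\infty^{-1}\dv_q(\psi_\infty\nabla_qg),\qquad\Phi_{ij}=q_j\partial_{q_i}\cU-\delta_{ij},\qquad\tau(g)=\textstyle\int\Phi g\psi_\infty dq,\\
G=-u\cdot\nabla u-\frac{\rho}{1+\rho}\dv\big(\Sigma(u)+\tau(g)\big)+\gamma\big(1-(1+\rho)^{\gamma-2}\big)\nabla\rho,\\
H=-u\cdot\nabla g+\cQ(\nabla u,g),\qquad\cQ(B,h)=-\psi_\infty^{-1}\dv_q(Bq\,h\psi_\infty).
\end{gather*}
The sign of $\Phi:\nabla u=\cQ(\nabla u,1)$ is the one dictated by \eqref{eq0} and used in the energy identities of \cite{DLY1}.

\subsection{Short review of the incompressible models}
For the Navier-Stokes equations, algebraic $L^2$ decay was established by M. Schonbek \cite{Sch85}. M. Wiegner \cite{Wie} showed that the solution inherits the decay of the heat flow up to the rate $t^{-\frac{d+2}4}$, and a converse is due to Z. Skal\'ak \cite{Ska}. At that rate a space-time integral of the nonlinearity enters the leading term \cite{FM,MS}, and faster solutions lie on invariant manifolds \cite{GW}. L. Brandolese \cite{Bra} identified the data for which linear dissipative flows obey two-sided algebraic bounds.

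Decay estimates for dumbbell models can be found in \cite{HZ09,Sch09,LY}. For Oldroyd-B fluids, M. Hieber et al. \cite{HNNP} proved that the elastic stress approaches a multiple of the deformation tensor. Z. Chen et al. \cite{CFLW1,CFLW2} characterized the decay of undamped Oldroyd-B systems in terms of the data.

\subsection{Short review of the compressible models}
The compressible Navier-Stokes equations were compared with their linearization by D. Hoff and K. Zumbrun \cite{HZ95}. Y. Guo and Y. Wang \cite{GuoWang} obtained decay from a family of energy estimates and interpolation. R. Danchin and J. Xu \cite{DX} worked in critical spaces, with a fixed algebraic rate for the high frequencies. L. Brandolese et al. \cite{BSXZ} proved that a low-frequency $\Bs$ condition is necessary and sufficient for decay, for indices up to $\sigma=\frac d2$; see also \cite{NWZ} for flows with a potential force. The compressible FENE model is treated in \cite{LLY,LMY}.

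Small global solutions of \eqref{eq1} were constructed in \cite{DLY1}, following \cite{JLZ}, and their decay was studied there for $d\geq3$ and data in $\dot B^{-d/2}_{2,\infty}$. The work closest to ours is \cite{DLY2}. Its main theorem takes $d=2$, small $H^s$ data, and $\rho_0,u_0$ and the initial stress in $\dot B^{-1}_{2,\infty}$, and gives
\begin{align}\label{old}
\|\Lambda^k(\rho,u)\|_{L^2}\lesssim(1+t)^{-\frac{1+k}2},\qquad\|\Lambda^kg\|_{L^2(\cL^2)}\lesssim(1+t)^{-\frac{1+\min\{k+1,s\}}2},\qquad0\leq k\leq s.
\end{align}

\subsection{Main results}
Our aim is to find the exact decay rate of every solution, at every order of differentiation. The argument has three steps.

\noindent{\bf Step 1}. A hierarchy of energy estimates, with weights $|\xi|^N$ at low frequency and $|\xi|^s$ at high frequency, reduces all derivative bounds to the $L^2$ bound.

\noindent{\bf Step 2}. A linear change of unknown removes $g$ from the linear part of the low-frequency fluid equations. Hardy's inequality then closes the Duhamel estimate with no assumption on the low frequencies.

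\noindent{\bf Step 3}. Adding to the datum the nonlinear contribution received by each frequency $\xi$ before time $|\xi|^{-2}$ describes the faster solutions.

\smallskip
Let $\cL^2=L^2(\psi_\infty dq)$, and let $\cL^2_0$ be its subspace of functions with mean zero. Fix $s>1+\frac d2$ and put
\begin{align*}
E&=\|(\rho,u)\|_{H^s}^2+\|g\|_{H^s(\cL^2)}^2+\|\jq g\|^2_{H^{s-1}(\cL^2)},\\
D&=\|\nabla\rho\|^2_{H^{s-1}}+\|\nabla u\|^2_{H^s}+\|\nabla_qg\|^2_{H^s(\cL^2)}+\|\jq\nabla_qg\|^2_{H^{s-1}(\cL^2)}.
\end{align*}
We call a global solution of \eqref{eq1} \emph{admissible} if $g$ takes values in $\cL_0^2$, $\inf\varrho>0$ and $\sup_tE+\int_0^\infty D\,dt<\infty$. No smallness is required. Small data produce such solutions.

\begin{theo}[{\cite[Theorem 1.1 and Proposition 3.2]{DLY1}}]\label{th1}
There is $\varepsilon_0>0$ with the following property. If $\int g_0\psi_\infty dq=0$, $1+g_0>0$ and $E(0)\leq\varepsilon_0$, then \eqref{eq1} has a unique global classical solution. It satisfies $\int g\psi_\infty dq=0$, $1+g>0$ and $\sup_tE+\int_0^\infty D\,dt\leq CE(0)$.
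\end{theo}

Put $\Theta=\cL^{-1}\Phi$ and $\pi=\int\Theta g\psi_\infty dq$. The \emph{effective datum} $Z_0$ is defined by
\begin{align}\label{Z0}
\widehat{Z_0}=1_{|\xi|\leq r_0}\big[(\sqrt\gamma\,\widehat{\rho_0},\widehat{\varrho_0u_0})+\Gamma(\xi)\widehat{g_0}\big],\qquad\Gamma(\xi)\widehat{g_0}=(0,\widehat{\dv\pi_0})+O\big(|\xi|^2\|\widehat{g_0}\|_{\cL^2}\big).
\end{align}
The radius $r_0$ and the operator $\Gamma$ depend only on the system and are constructed in Lemma \ref{slow}. We write $f^{low}$ and $f^{high}$ for the parts of $f$ with spectrum in $\{|\xi|\leq r_0\}$ and in its complement. Let $(\bar\rho,\bar u)$ solve
\begin{align}\label{eff}
\bar\rho_t+\dv\bar u=0,\qquad\bar u_t+\gamma\nabla\bar\rho=\dv\big(\Sigma(\bar u)+\tau(\Theta:\nabla\bar u)\big),\qquad(\sqrt\gamma\bar\rho,\bar u)|_{t=0}=Z_0.
\end{align}
For radial $\cU$ we have $\cL(q\otimes q)=2\Phi$, so that $\Theta=\frac12(q\otimes q-bI)$ with $b=\frac1d\int|q|^2\psi_\infty dq$. In that case \eqref{eff} is the linearized Navier-Stokes system with $\mu$ replaced by $\mu+\frac b2$.

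\begin{theo}\label{th2}
Let $(\rho,u,g)$ be admissible, and set $\omega(t)=\|e^{t\Delta}Z_0\|_{L^2}$. Then $E(t)\to0$, and $\|(\rho,u,g)^{high}\|_{H^s}=O(t^{-N})$ for every $N$. Moreover, for all $k\in[0,s]$ and $t\geq1$,
\begin{align}\label{univ}
&\|\Lambda^k(\rho-\bar\rho,u-\bar u)\|_{L^2}+t^{\frac12}\|\Lambda^k(g-\Theta:\nabla\bar u)\|_{L^2(\cL^2)}\\
&\qquad\leq Ct^{-\frac k2}\Big[t^{-\frac{d+2}4}\Big(1+\int_0^t\omega^2dt'\Big)+t^{-\frac12}\omega(c_*t)\Big].\notag
\end{align}
Here $c_*\in(0,1]$ depends only on the system, while $C$ may depend on the solution.
\end{theo}

For $z\in L^2$ and $\sigma>0$, recall that $z\in\Bs$ if and only if $\int_{|\xi|\leq r}|\hat z|^2d\xi\lesssim r^{2\sigma}$. Following \cite{Bra}, we write $z\in\Bss$ if this integral is comparable to $r^{2\sigma}$ for all small $r$.

\begin{theo}\label{th3}
Let $(\rho,u,g)$ be admissible and $\sigma>0$. The following are equivalent.
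\begin{itemize}
\item[\rm(a)] For every $k\in[0,s]$,
$$\|\Lambda^k(\rho,u)\|_{L^2}\lesssim(1+t)^{-\frac{\sigma+k}2},\qquad\|\Lambda^kg\|_{L^2(\cL^2)}\lesssim(1+t)^{-\frac{\sigma+k+1}2}.$$
\item[\rm(b)] For some $k\in[0,s]$, $\|\Lambda^ku\|_{L^2}\lesssim(1+t)^{-\frac{\sigma+k}2}$.
\item[\rm(c)] For some $k\in[0,s]$, $\|\Lambda^kg\|_{L^2(\cL^2)}\lesssim(1+t)^{-\frac{\sigma+k+1}2}$.
\end{itemize}
If $\sigma\leq1+\frac d2$, they are also equivalent to
\begin{itemize}
\item[\rm(d)] $Z_0\in\Bs$.
\end{itemize}
If $\sigma<1+\frac d2$, then $Z_0\in\Bss$ if and only if, for every $k\in[0,s]$ and all large $t$,
\begin{align}\label{two}
\|\Lambda^k(\rho,u)(t)\|_{L^2}\simeq t^{-\frac{\sigma+k}2},\qquad\frac1t\int_t^{2t}\|\Lambda^kg\|^2_{L^2(\cL^2)}dt'\simeq t^{-\sigma-k-1}.
\end{align}
\end{theo}

The last theorem covers the remaining rates. It uses an \emph{asymptotic datum} $Z_\infty\in L^2$, which is attached to each admissible solution by formula \eqref{Zinf}.

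\begin{theo}\label{th4}
\begin{itemize}
\item[\rm(i)] For every admissible solution and every $\sigma>0$, property {\rm(a)} holds if and only if $Z_\infty\in\Bs$, and \eqref{two} holds if and only if $Z_\infty\in\Bss$.
\item[\rm(ii)] If {\rm(a)} holds for some $\sigma>1$, then $\widehat{Z_\infty}=\widehat{Z_0}+(0,i\mathbb M\xi)+o(|\xi|)$ as $\xi\to0$, where
$$\mathbb M=\int_0^\infty\!\!\int_{\R^d}\big[\tau(\cL^{-1}H)-\varrho u\otimes u-p(\rho)I\big]dxdt,\qquad p(\rho)=(1+\rho)^\gamma-1-\gamma\rho.$$
\item[\rm(iii)] Every sufficiently small real $z_*=z_*^{low}\in L^2(\R^d;\R^{1+d})$ is the asymptotic datum of a solution given by Theorem \ref{th1}. In particular, for every $\sigma>0$ some solution satisfies \eqref{two}.
\item[\rm(iv)] For $\sigma>1+\frac d2$, neither of {\rm(a)} and {\rm(d)} implies the other. More precisely, there are arbitrarily small Schwartz data with $\widehat{Z_0}=0$ near the origin for which \eqref{two} holds with $\sigma=1+\frac d2$. There are also arbitrarily small data for which {\rm(a)} holds for all $\sigma$, while {\rm(d)} fails for all $\sigma>1+\frac d2$.
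\end{itemize}
\end{theo}

\begin{rema}
Let $d=2$. By \eqref{Z0}, the datum $Z_0$ in Theorem \ref{th3} can be replaced by $(\rho_0,\varrho_0u_0+\dv\pi_0)$ in the whole range $0<\sigma\leq2$. Since $\rho_0u_0\in L^1$ and $\dv\pi_0\in\dot H^{-1}$, for $\sigma\leq1$ condition {\rm(d)} simply says $(\rho_0,u_0)\in\Bs$. Thus, in the theorem of \cite{DLY2}, the assumption on the initial stress can be dropped and the assumption on $(\rho_0,u_0)$ is necessary. The second bound in \eqref{old} improves to
$$\|\Lambda^kg\|_{L^2(\cL^2)}\lesssim(1+t)^{-1-\frac k2}\qquad\text{for all }k\in[0,s].$$
By \eqref{two}, none of these exponents can be improved if $(\rho_0,u_0)\in L^1$ and $\int(\rho_0,\varrho_0u_0)dx\neq0$. The same half power is gained at the top order over \cite[Theorem 1.2]{DLY1} for $d\geq3$.
\end{rema}

\begin{rema}
Theorems \ref{th2} and \ref{th3} are modeled on \cite{Wie,Ska,BSXZ}, the relation $g\approx\Theta:\nabla u$ is a kinetic counterpart of \cite{HNNP}, and $\mathbb M$ is the analogue of the matrix in \cite{FM,MS}. Theorem \ref{th4}{\rm(iii)} is a Lyapunov-Perron construction in the spirit of \cite{GW}. The energy hierarchy adapts the idea of \cite{GuoWang} to weights that require no regularity beyond $H^s$. We do not claim that large data generate admissible solutions.
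\end{rema}

Section 2 collects the notation and the linear tools. Section 3 bounds all derivatives by the energy. Theorems \ref{th2} and \ref{th3} are proved in Section 4, and Theorem \ref{th4} in Section 5.

\section{Preliminaries}
We write $\|\cdot\|$ for the norm of $L^2$ or $L^2(\cL^2)$. For functions of $x$ with values in $\cL^2$, $|\cdot|$ is the $\cL^2$ norm. Let $\hat f=\int e^{-ix\cdot\xi}f\,dx$, $\Lambda=(-\Delta)^{1/2}$, $\jx=(1+|\xi|^2)^{1/2}$ and $\theta=|\xi|/\jx$. For $N,r\geq0$ define
$$\|f\|_{N,r}^2=(2\pi)^{-d}\int\theta^{2N}\jx^{2r}|\hat f|^2d\xi,\qquad\|f\|_{\cA}=(2\pi)^{-d}\int|\hat f|\,d\xi,$$
and let $\langle\cdot,\cdot\rangle_{N,r}$ be the real inner product associated with $\|\cdot\|_{N,r}$. Then $\|f\|_{0,r}=\|f\|_{H^r}$, and $\|f\|_{N,r}$ is nonincreasing and log-convex in $N$. Also
\begin{align}\label{ids}
\|\nabla f\|_{N,r}=\|f\|_{N+1,r+1},\qquad\langle f,h\rangle_{N,r+1}=\langle f,h\rangle_{N,r}+\langle f,h\rangle_{N+1,r+1}.
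\end{align}

We begin with the variable $q$.

\begin{lemm}[\cite{JLZ}; see {\cite[Lemmas 2.4 and 2.5]{DLY2}}]\label{poin}
For $h\in\cL^2_0$ we have
$$\|\jq h\|_{\cL^2}\lesssim\|\nabla_qh\|_{\cL^2},\qquad\|\jq^2h\|_{\cL^2}\lesssim\|\jq\nabla_qh\|_{\cL^2},\qquad|\tau(h)|\lesssim\|h\|_{\cL^2}.$$
\end{lemm}
In particular $\Phi_{ij}\in\cL^2_0$, and $\cL$ is a positive self-adjoint operator on $\cL_0^2$ with bounded inverse.

\begin{lemm}\label{micro}
For every matrix $B$, every $h$ with $\jq h\in\cL^2$, and all $v\in\mathbb C^d$, $\xi\in\R^d$,
$$\|\cL^{-1}\cQ(B,h)\|_{\cL^2}\lesssim|B|\|h\|_{\cL^2},\qquad\|\Theta:(v\otimes\xi)\|_{\cL^2}\simeq|v||\xi|.$$
\end{lemm}
\begin{proof}
All norms in this proof are those of $\cL^2$. Let $f\in\cL^2_0$, $\phi=\cL^{-1}f$ and $w=\min\{\jq,R\}$. Testing $\cL\phi=f$ with $w^2\phi$ gives
$$\|w\nabla_q\phi\|^2\leq2\|w\nabla_q\phi\|\|\phi\|+\|f\|\|w^2\phi\|.$$
Lemma \ref{poin}, applied to $w\phi$ minus its mean, yields
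$$\|w^2\phi\|\lesssim\|\nabla_q(w\phi)\|+\|w\phi\|\lesssim\|w\nabla_q\phi\|+\|f\|.$$
Letting $R\to\infty$, we get $\|\jq\nabla_q\phi\|\lesssim\|f\|$. The first claim follows by duality, because the product of $\cL^{-1}\cQ(B,h)$ with $f$ equals $\int h\,Bq\cdot\nabla_q\phi\,\psi_\infty dq$.

For the second claim we separate real and imaginary parts. By compactness it suffices to show that $\Phi:(v\otimes\xi)\neq0$ for real unit vectors $v,\xi$. Otherwise $v\cdot\nabla_q((\xi\cdot q)\psi_\infty)=0$, which is impossible for a nonzero integrable function.
\end{proof}

In the next lemma the functions may take values in $\cL^2$, and products may be replaced by bounded bilinear maps.

\begin{lemm}\label{prod}
Let $N,r\geq0$. Then
\begin{align}
\|fh\|_{N,r}&\lesssim\|f\|_\cA\|h\|_{N,r}+\|f\|_{N,r}\|h\|_\cA,\label{p1}\\
|\langle u\cdot\nabla f,f\rangle_{N,r}|&\lesssim\big(\|\nabla u\|_\cA\|f\|_{N,r}+\|u\|_{N,r}\|\nabla f\|_\cA\big)\|f\|_{N,r}.\label{p2}
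\end{align}
If $F$ is analytic in the unit disc, $F(0)=0$ and $\|\rho\|_\cA\leq\frac12$, then $\|F(\rho)\|_{N,r}\lesssim\|\rho\|_{N,r}$ and $\|F(\rho)\|_\cA\lesssim\|\rho\|_\cA$. If $r>\frac d2$, then also
\begin{align}
\|f\|_\cA&\lesssim\|f\|_{0,r}^{1-\beta/N}\|f\|_{N,r}^{\beta/N}\lesssim\|f\|_{0,r}\qquad(0<\beta\leq\tfrac d2,\ N>\beta),\label{p3}\\
\|f\|_{L^4}^2&\lesssim\|f\|_{0,r}\|f\|_{1,r},\label{p4}\\
\|fh\|_{N,r}&\lesssim\|f\|_{0,r}\|h\|_{N+1,r}+\|f\|_{N+1,r}\|h\|_{0,r}.\label{p5}
\end{align}
\end{lemm}
\begin{proof}
The weight $a=\theta^N\jx^r$ is radial and nondecreasing, and $|\xi||\nabla a|\leq(N+r)a$. Hence $a(\xi_1+\dots+\xi_j)\leq j^{N+r}\sum_ia(\xi_i)$. Young's inequality gives \eqref{p1} and $\|\rho^j\|_{N,r}\leq j^{N+r+1}\|\rho\|_\cA^{j-1}\|\rho\|_{N,r}$. Summing the power series gives the bounds for $F(\rho)$.

Considering separately $|\xi-\xi'|\leq\frac12|\xi'|$ and $|\xi-\xi'|>\frac12|\xi'|$, we find
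$$|a(\xi)-a(\xi')||\xi'|\lesssim|\xi-\xi'|a(\xi')+a(\xi-\xi')|\xi'|.$$
This bounds the commutator of the multiplier $a$ with $u\cdot\nabla$. An integration by parts then gives \eqref{p2}.

For $0<\kappa\leq1$, the Cauchy-Schwarz inequality on $\{|\xi|\leq\kappa\}$ and on its complement gives $\|f\|_\cA\lesssim\kappa^\beta\|f\|_{0,r}+\kappa^{\beta-N}\|f\|_{N,r}$. The choice $\kappa^N=\|f\|_{N,r}/\|f\|_{0,r}$ proves \eqref{p3}. Since $d\geq2$, we have $|\xi|^{d/4}\leq\theta^{1/2}\jx^r$, and \eqref{p4} follows from $\dot H^{d/4}\hookrightarrow L^4$.

Let $N>0$ and $\vartheta=\frac1{N+1}$. By \eqref{p3} with $\beta=1$ and by log-convexity,
$$\|f\|_\cA\|h\|_{N,r}\lesssim\big(\|f\|_{0,r}\|h\|_{N+1,r}\big)^{1-\vartheta}\big(\|f\|_{N+1,r}\|h\|_{0,r}\big)^\vartheta.$$
So \eqref{p1} implies \eqref{p5}. For $N=0$, use $\|fh\|_{0,r}\lesssim\|f\|_{L^4}\|h\|_{L^4}+\|fh\|_{1,r}$, \eqref{p4} and the case $N=1$.
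\end{proof}

We turn to the linearized system. For $w=(\sqrt\gamma\rho,u)$ it reads $\hat w_t=\mathsf a\hat w+\mathsf b\hat g$, $\hat g_t=-\mathsf b^*\hat w-\cL\hat g$, where
$$\mathsf a(\xi)=\begin{pmatrix}0&-i\sqrt\gamma\,\xi^T\\-i\sqrt\gamma\,\xi&-\mu|\xi|^2I-(\mu+\mu')\xi\otimes\xi\end{pmatrix},\qquad\mathsf b(\xi)h=(0,i\tau(h)\xi).$$
The symbol of \eqref{eff} is $\bar A=\mathsf a-\mathsf b\cL^{-1}\mathsf b^*$. We separate the slow modes by a Riccati equation, a standard device in singular perturbation theory \cite{Chang}.

\begin{lemm}\label{slow}
There are $r_0\in(0,1]$ and bounded operators $\Gamma(\xi):\cL_0^2\to\mathbb C^{1+d}$, continuous in $|\xi|\leq r_0$, with $\Gamma(-\xi)=\overline{\Gamma(\xi)}$, such that $A=\mathsf a-\Gamma\mathsf b^*$ satisfies
\begin{align}\label{ric}
\Gamma\cL=\mathsf b-A\Gamma=\mathsf b+O(|\xi|^2),\qquad A=\bar A+O(|\xi|^3).
\end{align}
For $B\in\{A,\bar A\}$, $t\geq0$ and $\zeta\in\mathbb C^{1+d}$,
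\begin{align}\label{semi}
e^{-C|\xi|^2t}|\zeta|\leq|e^{tB}\zeta|\leq Ce^{-c|\xi|^2t}|\zeta|,\qquad|e^{tA}-e^{t\bar A}|\leq C|\xi|e^{-c|\xi|^2t}.
\end{align}
\end{lemm}
\begin{proof}
Both $\mathsf a$ and $\mathsf b$ are $O(|\xi|)$. For small $r_0$, the map $\Gamma\mapsto(\mathsf b-\mathsf a\Gamma+\Gamma\mathsf b^*\Gamma)\cL^{-1}$ is therefore a uniform contraction of the unit ball. Its fixed point is $O(|\xi|)$, hence equals $\mathsf b\cL^{-1}+O(|\xi|^2)$. This proves \eqref{ric}, and the symmetry follows from uniqueness.

Let $\zeta=(\zeta_0,v)$ solve $\zeta'=B\zeta$, and put $\nu=\min\{\mu,2\mu+\mu'\}$. Since $\mathsf b\cL^{-1}\mathsf b^*\geq0$,
\begin{gather}
-C|\xi|^2|\zeta|^2\leq\frac d{dt}|\zeta|^2\leq-2\nu|\xi|^2|v|^2+C|\xi|^3|\zeta|^2,\notag\\
\frac d{dt}\operatorname{Re}(i\zeta_0\,\xi\cdot\overline v)=\sqrt\gamma\big(|\xi\cdot v|^2-|\xi|^2|\zeta_0|^2\big)+O(|\xi|^3|\zeta|^2).\label{cross}
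\end{gather}
The first inequality gives the lower bound in \eqref{semi}. Choose $\eta$ small, and then $r_0$ small. The functional $|\zeta|^2+\eta\operatorname{Re}(i\zeta_0\xi\cdot\overline v)\simeq|\zeta|^2$ then has derivative at most $-c|\xi|^2|\zeta|^2$, which gives the upper bound. Finally, Duhamel's formula bounds $e^{tA}-e^{t\bar A}$ by $Ct|\xi|^3e^{-c|\xi|^2t}$, and we decrease $c$.
\end{proof}

\begin{lemm}\label{lin}
Let $z=z^{low}\in L^2$, $\sigma>0$, $k\geq0$ and $B\in\{A,\bar A,\Delta\}$.
\begin{itemize}
\item[\rm(i)] We have $z\in\Bs$ if and only if $\|e^{tB}z\|\lesssim t^{-\frac\sigma2}$. In that case $\|\Lambda^ke^{tB}z\|\lesssim t^{-\frac{\sigma+k}2}$.
\item[\rm(ii)] Let $z\in\Bs$. Then $z\in\Bss$ if and only if $\|\Lambda^ke^{t\bar A}z\|\gtrsim t^{-\frac{\sigma+k}2}$ for large $t$. In that case the velocity component $v$ of $e^{t\bar A}z$ satisfies $\int_t^{2t}\|\Lambda^{k+1}v\|^2dt'\gtrsim t^{-\sigma-k}$ for large $t$.
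\end{itemize}
\end{lemm}
\begin{proof}
Put $m(r)=\int_{|\xi|\leq r}|\hat z|^2d\xi$. By \eqref{semi}, $\|e^{tB}z\|^2\gtrsim m(t^{-1/2})$. The upper bounds in (i) follow by summing over dyadic shells.

If $z\in\Bss$, we keep only the shell $\delta\leq|\xi|t^{1/2}\leq1$ and get $\|\Lambda^ke^{t\bar A}z\|^2\gtrsim\delta^{2k}(c-C\delta^{2\sigma})t^{-\sigma-k}$. It suffices to take $\delta$ small. For the converse, use
$$\|\Lambda^ke^{t\bar A}z\|^2\lesssim(K^2/t)^km(Kt^{-1/2})+e^{-cK^2}t^{-\sigma-k}$$
with $K$ large. Finally, multiply \eqref{cross} by $|\xi|^{2k}$ and integrate in $\xi$ and over $[t,2t]$. By (i),
$$\int_t^{2t}\|\Lambda^{k+1}e^{t'\bar A}z\|^2dt'\lesssim\int_t^{2t}\|\Lambda^{k+1}v\|^2dt'+t^{-\sigma-k-\frac12}.$$
The left side is at least $ct^{-\sigma-k}$.
\end{proof}

\section{The $\dot H^s$ decay rate}
In this section we bound every derivative of an admissible solution by its energy at an earlier time. Write $V=(\rho,u,g)$, $\mathbf V=(V,\nabla V)$ and $W=(\sqrt\gamma\rho,u)$. Define
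\begin{align*}
Y_N&=\|V\|_{N,s},\qquad D_N=\|\rho\|_{N+1,s}^2+\|\nabla u\|_{N,s}^2+\|\nabla_qg\|_{N,s}^2,\\
\cE_N&=\|(W,g)\|_{N,s}^2+2\eta\langle\nabla\rho,u\rangle_{N,s-1}.
\end{align*}
For small $\eta>0$ we have
$$\cE_N\simeq Y_N^2,\qquad Y_{N+1}^2\lesssim D_N,\qquad D_{N+1}\leq D_N,\qquad Y_1Y_N\leq Y_0Y_{N+1},\qquad\|\mathbf V\|_\cA\lesssim Y_0.$$
In the admissible class, the usual mollification in $x$ and truncation of the weight $\jq$ justify the energy identities below and show that $E$ and $\cE_N$ are continuous. The constants in Propositions \ref{hier} and \ref{stab} do not depend on the solution.

\begin{prop}\label{hier}
There are $\eta,c_0>0$ such that, for every integer $N\geq0$ and whenever $\|\rho\|_\cA\leq\frac12$,
\begin{align}\label{EN}
\frac d{dt}\cE_N+c_0D_N\leq C_N\sqrt E\,D_N.
\end{align}
\end{prop}
\begin{proof}
The linear coupling terms in \eqref{eq1} cancel, so
\begin{align*}
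\frac12\frac d{dt}\|(W,g)\|^2_{N,s}+\nu\|\nabla u\|_{N,s}^2+\|\nabla_qg\|_{N,s}^2\leq-\gamma\langle\dv(\rho u),\rho\rangle_{N,s}+\langle G,u\rangle_{N,s}+\langle H,g\rangle_{N,s}.
\end{align*}
By \eqref{ids} and Lemma \ref{poin}, the first two equations also give
$$\frac d{dt}\langle\nabla\rho,u\rangle_{N,s-1}+\frac\gamma2\|\rho\|_{N+1,s}^2\leq C\|(\nabla u,\nabla_qg)\|_{N,s}^2+C\big(\|G\|_{N,s-1}+\|\rho u\|_{N,s}\big)D_N^{\frac12},$$
with $C$ independent of $N$. We fix $\eta$ small. It remains to bound each nonlinear term by $C_N\sqrt ED_N$.

\noindent\textbf{The density.} By \eqref{p5}, $\|\rho u\|_{N,s}\lesssim Y_0Y_{N+1}$. By \eqref{ids},
\begin{align}\label{split}
\langle\dv(\rho u),\rho\rangle_{N,s}=-\langle\rho u,\nabla\rho\rangle_{N,s-1}+\langle u\cdot\nabla\rho+\rho\dv u,\rho\rangle_{N+1,s}.
\end{align}
The first term is $O(Y_0Y_{N+1}^2)$. The second is $O(Y_0D_N)$ by \eqref{p1} and \eqref{p2}.

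\noindent\textbf{The velocity.} The force $G$ is a sum of products $f\nabla h$. Here $f$ is $u$ or a function $F(\rho)$ as in Lemma \ref{prod}, and $h\in\{\rho,u,\tau(g),\nabla u\}$. For each such $h$,
$$\|h\|_{N+1,s}\lesssim D_N^{\frac12},\qquad\|h\|_{1,s}\lesssim Y_1+D_N^{\frac12}.$$
For $h=\nabla u$ the second bound follows from $\theta|\xi|\lesssim\theta+\theta^N|\xi|$. Thus \eqref{p5} gives, for $N\geq1$,
\begin{align}\label{G}
\|G\|_{N-1,s-1}\lesssim Y_0D_N^{\frac12}+Y_N\big(Y_1+D_N^{\frac12}\big)\lesssim Y_0D_N^{\frac12}.
\end{align}
It follows that $\|G\|_{N,s-1}\lesssim Y_0D_N^{1/2}$ for all $N\geq0$. For $N\geq1$ it also follows that
$$|\langle G,u\rangle_{N,s}|\leq\|G\|_{N-1,s-1}\|\nabla u\|_{N,s}\lesssim Y_0D_N.$$
For $N=0$ we use $\jx^{2s}-1\lesssim\theta\jx^{2s}$ and \eqref{p4}:
\begin{align}\label{G0}
|\langle G,u\rangle_{0,s}|\lesssim\|G\|_{0,s-1}\|\nabla u\|_{0,s}+|\langle G,u\rangle_{L^2}|,\qquad|\langle G,u\rangle_{L^2}|\lesssim\|V\|_{L^4}^2D_0^{\frac12}\lesssim Y_0D_0.
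\end{align}

\noindent\textbf{The polymers.} Since $\|\nabla g\|_\cA\lesssim Y_1$, \eqref{p2} gives
$$|\langle u\cdot\nabla g,g\rangle_{N,s}|\lesssim\big(Y_0\|g\|_{N,s}+Y_NY_1\big)\|g\|_{N,s}\lesssim Y_0D_N.$$
Finally $\|qg\|_\cA\lesssim\sqrt E$. An integration by parts in $q$, \eqref{p1} and Lemma \ref{poin} yield
\[
|\langle\cQ(\nabla u,g),g\rangle_{N,s}|\lesssim\big(\|\nabla u\|_\cA\|qg\|_{N,s}+\|\nabla u\|_{N,s}\|qg\|_\cA\big)\|\nabla_qg\|_{N,s}\lesssim\sqrt ED_N.\qedhere
\]
\end{proof}

The next statement is the a priori estimate of \cite{DLY1}. We need it from an arbitrary starting time, so we include the proof.

\begin{prop}\label{stab}
There is $\varepsilon_1>0$ such that $E(T)\leq\varepsilon_1$ implies $\sup_{t\geq T}E+\int_T^\infty D\,dt\leq CE(T)$. Moreover, $\cE_0$ and $\cE_1$ are then nonincreasing on $[T,\infty)$.
\end{prop}
\begin{proof}
Let $h=(1-\Delta)^{\frac{s-1}2}g$, and test its equation with $\phi=\jq^2h$. Lemma \ref{poin} gives $\|\phi\|+\|\jq^{-1}\nabla_q\phi\|\lesssim\|\jq\nabla_qh\|$. Since $H^{s-1}$ is an algebra,
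\begin{align*}
\frac12\frac d{dt}\|\jq h\|^2+\|\jq\nabla_qh\|^2\lesssim\Big(\|h\|&+\|\nabla u\|_{0,s-1}\big(1+\|\jq^2g\|_{0,s-1}\big)\\
&+\|u\|_{0,s-1}\|\nabla g\|_{0,s-1}\Big)\|\jq\nabla_qh\|.
\end{align*}
Consequently $\frac d{dt}\|\jq h\|^2+\|\jq\nabla_qh\|^2\leq CD_0+C\sqrt ED$. For small $\lambda>0$, the functional $\cE=\cE_0+\lambda\|\jq h\|^2\simeq E$ therefore satisfies $\cE'+cD\leq C\sqrt ED$ as long as $E$ is small. A continuity argument and \eqref{EN} finish the proof.
\end{proof}

From now on constants may depend on the solution, unless we say otherwise. We extend \eqref{Z0} to all times by setting
$$\widehat Z=1_{|\xi|\leq r_0}(\hat w+\Gamma\hat g),\qquad w=(\sqrt\gamma\rho,\varrho u).$$

\begin{lemm}\label{Zeq}
Let $S=\varrho u\otimes u+p(\rho)I+\Sigma(\rho u)$, $K=\cL^{-1}H-\Theta:\nabla(\rho u)$ and $n=(S,K)$. For $|\xi|\leq r_0$,
\begin{align}\label{Z}
\partial_t\widehat Z=A\widehat Z+\cN,\qquad\cN=\big(0,i[\tau(\widehat K)-\widehat S]\xi\big)+O(|\xi|^2|\hat n|)=O(|\xi||\hat n|).
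\end{align}
Moreover,
\begin{align}\label{n}
\|n\|_{L^1}\lesssim Y_0^2,\qquad\|n\|\lesssim Y_0Y_1,\qquad\|n\|_{k,0}\lesssim\|\mathbf V\|_\cA Y_k\quad\text{if }\|\rho\|_\cA\leq\tfrac12,\ k\geq0.
\end{align}
\end{lemm}
\begin{proof}
In terms of the momentum, system \eqref{eq0} becomes
$$\hat w_t=\mathsf a\hat w+\mathsf b\hat g-(0,i\widehat S\xi),\qquad\hat g_t=-\mathsf b^*\hat w-\cL\hat g+\cL\widehat K.$$
By \eqref{ric}, the first identity in \eqref{Z} holds with $\cN=-(0,i\widehat S\xi)+(\mathsf b-A\Gamma)\widehat K$, and $\cN$ has the stated form. Lemma \ref{micro} shows that $K$ is a bounded bilinear function of $\mathbf V$. Hence $|n|\lesssim|\mathbf V|^2$ pointwise, and \eqref{n} follows from Lemma \ref{prod}.
\end{proof}

\begin{prop}\label{zero}
Every admissible solution satisfies $E(t)\to0$.
\end{prop}
\begin{proof}
By \eqref{Z}, \eqref{semi} and the Cauchy-Schwarz inequality in time,
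$$|\widehat Z(t,\xi)|^2\lesssim e^{-c|\xi|^2(t-T)}|\widehat Z(T,\xi)|^2+\int_T^t|\hat n(t',\xi)|^2dt'.$$
Dominated convergence and \eqref{n} give $\limsup_{t\to\infty}\|Z\|^2\lesssim\int_T^\infty D\,dt$ for every $T$. Hence $\|Z\|\to0$. Next, $\|\rho u\|+\|g\|+\|W^{high}\|_{H^s}\lesssim\sqrt D$, so $E\lesssim\|Z\|^2+D$. As $D$ is integrable, $\liminf E=0$. Proposition \ref{stab} completes the proof.
\end{proof}

Put $y(t)=\sup_{t'\geq t}Y_0(t')$. This function is nonincreasing and tends to zero.

\begin{prop}\label{smooth}
For every real $k\geq0$ and all sufficiently large $t$,
\begin{gather}
y(t)^2+\int_t^\infty D_0\,dt'\lesssim Y_0(t)^2,\qquad Y_k(t)^2+\int_t^\infty D_k\,dt'\lesssim t^{-k}y(t/2)^2,\label{s1}\\
\|\mathbf V\|_\cA\lesssim t^{-\frac d4}y(t/2),\qquad\|V^{high}\|_{H^s}\lesssim t^{-k}y(t/2),\label{s2}\\
\|\Lambda^k(g-\Theta:\nabla u)^{low}\|\lesssim t^{-1-\frac k2}y(t/4).\label{s3}
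\end{gather}
\end{prop}
\begin{proof}
By H\"older's inequality it suffices to consider integers $k$. By \eqref{EN} and Proposition \ref{zero}, there is $T$ such that $\cE_j'+\frac{c_0}2D_j\leq0$ on $[T,\infty)$ for all $j\leq k$. This gives the first bound in \eqref{s1}. For $j<k$ and $T\leq t_1<t_2$ it also gives
$$(t_2-t_1)\cE_{j+1}(t_2)\leq\int_{t_1}^{t_2}\cE_{j+1}\,dt'\lesssim\int_{t_1}^{t_2}D_j\,dt'\lesssim\cE_j(t_1).$$
Dividing $[t/2,t]$ into $k$ equal parts, we obtain $\cE_k(t)\lesssim t^{-k}\cE_0(t/2)$, and \eqref{s1} follows. For \eqref{s2}, use \eqref{p3} with $\beta=\frac d2$ and $r=s-1$, together with $\|V^{high}\|_{H^s}\lesssim Y_{2k}$.

The function $h=(g-\Theta:\nabla u)^{low}$ solves $h_t+\cL h=(H-\Theta:\nabla u_t)^{low}$. By \eqref{eq1}, \eqref{G} and \eqref{p5},
\begin{gather*}
\|\Lambda^{k+1}u_t^{low}\|\lesssim Y_{k+2}+D_{k+2}^{\frac12},\qquad\|u\cdot\nabla g\|_{k,s-1}\lesssim Y_0Y_{k+2},\\
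\|\nabla u\,qg\|_{k,s-1}\lesssim Y_1D_{k+1}^{\frac12}+\sqrt E\,Y_{k+2}.
\end{gather*}
Testing with $\Lambda^{2k}h$ and using Lemma \ref{poin}, we get
$$\frac d{dt}\|\Lambda^kh\|^2+c\|\Lambda^kh\|^2\lesssim Y_{k+2}^2+D_{k+2}+Y_1^2D_{k+1}.$$
Gr\"onwall's inequality on $[t/2,t]$ and \eqref{s1} prove \eqref{s3}.
\end{proof}

We record two consequences. First, for large $t$,
\begin{align}\label{der}
\|\Lambda^kW\|+t^{\frac12}\|\Lambda^kg\|\lesssim t^{-\frac k2}y(t/4),\qquad0\leq k\leq s,
\end{align}
and the same bound holds for $W^{low}$ and $g^{low}$ for every $k\geq0$. Second, $W^{low}-Z=-(0,\rho u)^{low}-\Gamma g^{low}$ and $y\lesssim\|V\|+Y_1$. So \eqref{p1} and Proposition \ref{smooth} give, for every $k\geq0$,
\begin{align}\label{WZ}
\|\Lambda^k(W^{low}-Z)\|\lesssim t^{-\frac{k+1}2}y(t/4),\qquad y(t)\lesssim\min\{\|W\|,\|Z\|\}+t^{-\frac12}y(t/4).
\end{align}

\section{The $L^2$ decay rate}
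It remains to estimate $y$. Set
$$R(t)=t^{-\frac{d+2}4}\Big(1+\int_0^ty^2dt'\Big).$$

\begin{prop}\label{wieg}
There is $c_1\in(0,1]$, depending only on the system, such that for every $k\geq0$ and all large $t$,
\begin{gather}
\|\Lambda^k(Z-e^{tA}Z_0)\|\lesssim t^{-\frac k2}R(t),\label{w1}\\
\int_0^ty^2dt'\lesssim1+\int_0^t\omega^2dt',\qquad y(t)\lesssim\omega(c_1t)+R(t).\label{w2}
\end{gather}
\end{prop}
\begin{proof}
Apply Duhamel's formula to \eqref{Z}. By \eqref{semi}, \eqref{n} and Proposition \ref{smooth}, the left side of \eqref{w1} is bounded by a multiple of
\begin{align*}
&t^{-\frac{k+1}2-\frac d4}\int_0^{t/2}\|n\|_{L^1}dt'+\int_{t/2}^t(t-t')^{-\frac12}\|n\|_{k,0}\,dt'\\
&\qquad\lesssim t^{-\frac k2-\frac{d+2}4}\Big(\int_0^{t/2}y^2dt'+t\,y(t/4)^2\Big).
\end{align*}
Since $y$ is nonincreasing, \eqref{w1} follows. Together with \eqref{WZ}, it gives $c\in(0,1]$ and $T\geq1$ such that
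\begin{align}\label{w3}
y(t)\lesssim\omega(ct)+R(t)+t^{-\frac12}y(t/4),\qquad t\geq T.
\end{align}
As $d\geq2$, Hardy's inequality yields
$$\int_T^tR^2dt'\lesssim1+\int_0^t\Big(\frac1{t'}\int_0^{t'}y^2\Big)^2dt'\lesssim1+\int_0^ty^4dt'.$$
We square \eqref{w3} and integrate:
$$\int_0^ty^2dt'\lesssim1+\int_0^t\omega^2dt'+\int_0^t\Big(y^2+\frac1{1+t'}\Big)y^2dt'.$$
The factor in parentheses tends to zero, so the last integral is absorbed up to a constant. This proves the first bound in \eqref{w2}. For the second, apply \eqref{w3} $d$ times, using $R(t/4)\lesssim R(t)$ and $t^{-\frac d2}\leq R(t)$.
\end{proof}

\noindent\textbf{The proof of Theorem \ref{th2}:}
The first two assertions are contained in Propositions \ref{zero} and \ref{smooth}. The bound \eqref{univ} is trivial on bounded time intervals, so let $t$ be large. Denote the square bracket in \eqref{univ} by $\mathcal R(t)$, with $c_*$ small. By \eqref{w2}, $R(t)+t^{-\frac12}y(t/4)\lesssim\mathcal R(t)$. Hence \eqref{WZ}, \eqref{w1} and the last bound in \eqref{semi} give
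$$\|\Lambda^k(W^{low}-e^{t\bar A}Z_0)\|\lesssim t^{-\frac k2}\mathcal R(t)\qquad\text{for every }k\geq0.$$
With \eqref{s2}, this is the estimate for $(\rho,u)$. For $g$ we write
\begin{align}\label{gdec}
g-\Theta:\nabla\bar u=g^{high}+(g-\Theta:\nabla u)^{low}+\Theta:\nabla(u^{low}-\bar u).
\end{align}
We bound these terms by \eqref{s2}, \eqref{s3} and the preceding estimate at order $k+1$.\hfill$\Box$

\medskip
The next lemma recovers the decay of the whole solution from a single norm.

\begin{lemm}\label{conv}
For every $\sigma>0$, each of the properties {\rm(a)}, {\rm(b)}, {\rm(c)} is equivalent to
\begin{align}\label{star}
y(t)\lesssim(1+t)^{-\frac\sigma2}.
\end{align}
\end{lemm}
\begin{proof}
By \eqref{der}, \eqref{star} implies (a), which in turn implies (b) and (c). Now assume (b) or (c). Then, for large $t$,
$$\|\Lambda^ju^{low}\|\lesssim t^{-\frac j2}\big(t^{-\frac\sigma2}+t^{-\frac12}y(t/4)\big).$$
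Under (b) this holds with $j=k$. Under (c) it holds with $j=k+1$, by \eqref{s3} and Lemma \ref{micro}. We interpolate with \eqref{der} at order $0$ if $j\geq1$, and at order $2$ if $j<1$. Using \eqref{s2} for $u^{high}$, we find $\vartheta\in(0,1]$ such that
$$\|\nabla u\|\lesssim t^{-\frac12}\big(t^{-\frac\sigma2}+t^{-\frac12}y(t/4)\big)^\vartheta y(t/4)^{1-\vartheta}.$$
Consequently,
\begin{align}\label{c1}
\int_t^\infty\|\nabla u\|^2dt'\lesssim t^{-\sigma\vartheta}y(t/4)^{2-2\vartheta}+t^{-\vartheta}y(t/4)^2.
\end{align}
On the other hand,
$$\frac12\frac d{dt}\|W\|^2=-\int\big(\Sigma(u)+\tau(g)\big):\nabla u\,dx+\gamma\langle\rho u,\nabla\rho\rangle_{L^2}+\langle G,u\rangle_{L^2}.$$
By \eqref{p4} and \eqref{G0}, the right side is $O(\|\nabla u\|D_0^{1/2}+Y_0D_0)$. We integrate from $t$ to $\infty$ and use \eqref{s1}:
$$\|W(t)\|^2\lesssim y(t)\Big(\int_t^\infty\|\nabla u\|^2dt'\Big)^{\frac12}+y(t)^3.$$
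Since $y\to0$, \eqref{WZ} now gives $y(t)^2\lesssim\int_t^\infty\|\nabla u\|^2dt'+t^{-1}y(t/4)^2$. By \eqref{c1} and Young's inequality, for large $t$,
$$t^\sigma y(t)^2\leq C+\tfrac12(t/4)^\sigma y(t/4)^2.$$
Iterating this inequality proves \eqref{star}.
\end{proof}

\begin{lemm}\label{lower}
Assume \eqref{star}. Let $z=z^{low}\in L^2\cap\Bs$ satisfy $\|Z-e^{tA}z\|=o(t^{-\frac\sigma2})$. Then \eqref{two} holds if and only if $z\in\Bss$.
\end{lemm}
\begin{proof}
By \eqref{WZ} and \eqref{semi}, $\|W^{low}-e^{t\bar A}z\|=o(t^{-\frac\sigma2})$. By \eqref{der} and Lemma \ref{lin}, the derivatives of any order $k$ of both terms are $O(t^{-\frac{\sigma+k}2})$ in $L^2$. Interpolation then gives $\|\Lambda^k(W^{low}-e^{t\bar A}z)\|=o(t^{-\frac{\sigma+k}2})$ for every $k\geq0$.

Let $v$ be the velocity component of $e^{t\bar A}z$. As in \eqref{gdec}, we obtain for $k\in[0,s]$
$$\|\Lambda^k(W-e^{t\bar A}z)\|+t^{\frac12}\|\Lambda^k(g-\Theta:\nabla v)\|=o(t^{-\frac{\sigma+k}2}).$$
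Lemma \ref{micro} gives $\|\Lambda^k(\Theta:\nabla v)\|\simeq\|\Lambda^{k+1}v\|$, and Lemma \ref{lin} concludes the proof.
\end{proof}

\noindent\textbf{The proof of Theorem \ref{th3}:}
The equivalence of (a), (b) and (c) is Lemma \ref{conv}. Observe that
$$t^{-\frac{d+2}4}\Big(1+\int_0^t(1+t')^{-\sigma}dt'\Big)$$
is $O(t^{-\frac\sigma2})$ if $\sigma\leq1+\frac d2$, and $o(t^{-\frac\sigma2})$ if $\sigma<1+\frac d2$.

Let $\sigma\leq1+\frac d2$. If (d) holds, then $\omega\lesssim(1+t)^{-\frac\sigma2}$, and \eqref{w2} gives \eqref{star}. If \eqref{star} holds, then \eqref{w1} gives $\|e^{tA}Z_0\|\lesssim y+R\lesssim t^{-\frac\sigma2}$, and Lemma \ref{lin} gives (d).

Let $\sigma<1+\frac d2$. Each of $Z_0\in\Bss$ and \eqref{two} implies \eqref{star} and (d), and then $R=o(t^{-\frac\sigma2})$. By \eqref{w1}, Lemma \ref{lower} applies with $z=Z_0$.\hfill$\Box$

\section{The faster decay rates}
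We define the asymptotic datum by
\begin{align}\label{Zinf}
Z_\infty=Z_0+\mathcal C,\qquad\widehat{\mathcal C}(\xi)=1_{|\xi|\leq r_0}\int_0^{|\xi|^{-2}}e^{-t'A(\xi)}\cN(t',\xi)\,dt'.
\end{align}
By \eqref{semi}, $|e^{-t'A}|\leq C$ for $0\leq t'\leq|\xi|^{-2}$. The Cauchy-Schwarz inequality therefore gives
\begin{align}\label{C}
\|\mathcal C\|^2\lesssim\int_0^\infty\|n\|^2dt<\infty.
\end{align}
Note that $\mathcal C$ is real valued and depends linearly on $n$.

\begin{lemm}\label{tail}
Let $\sigma>0$ and $M(t)=\sup_{t'\leq t}(1+t')^\sigma y(t')^2$. Then, as $t\to\infty$,
$$(1+t)^\sigma\|Z(t)-e^{tA}Z_\infty\|^2\leq o(1)M(t).$$
\end{lemm}
\begin{proof}
The Fourier transform of $Z-e^{tA}Z_\infty$ is $J=\int_{|\xi|^{-2}}^te^{(t-t')A}\cN dt'$. If $t\leq|\xi|^{-2}$, then $|J|^2\lesssim\int_t^\infty|\hat n|^2dt'$, as in \eqref{C}. If $t>|\xi|^{-2}$, then
$$|J|^2\lesssim\int_{|\xi|^{-2}}^te^{-c|\xi|^2(t-t')}|\hat n|^2dt',$$
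and $|\xi|^2(t-t')\geq t/t'-1$ on the interval of integration. In both cases $|J|^2\lesssim\int_0^\infty e^{-ct/t'}|\hat n|^2dt'$.

Put $\epsilon(t)=\int_t^\infty D_0dt'$. By \eqref{n}, $\int_t^\infty\|n\|^2dt'\lesssim\epsilon(t)y(t)^2$. A dyadic decomposition in $t'$ gives, with a smaller $c$,
$$(1+t)^\sigma\|Z-e^{tA}Z_\infty\|^2\lesssim M(t)\sum_{j\geq0}2^{j\sigma}e^{-c2^j}\epsilon(2^{-j}t).$$
The sum tends to zero by dominated convergence.
\end{proof}

To prescribe $Z_\infty$ we need a Lipschitz estimate. Given a small real $z=z^{low}\in L^2$, consider the data determined by $(\sqrt\gamma\rho_0,\varrho_0u_0)=z$ and $g_0=0$. They satisfy $Z_0=z$, and they are small in $H^{s+1}$. So Theorem \ref{th1} applies with $s+1$ in place of $s$. Let $\mathcal C[z]$ be the correction \eqref{Zinf} of the resulting solution.

\begin{lemm}\label{lip}
If $\varepsilon$ is small and $\|z\|,\|z'\|\leq2\varepsilon$, then
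$$\|\mathcal C[z]\|\leq C\varepsilon^2,\qquad\|\mathcal C[z]-\mathcal C[z']\|\leq C\varepsilon\|z-z'\|,$$
where $C$ does not depend on $\varepsilon,z,z'$.
\end{lemm}
\begin{proof}
The first bound follows from \eqref{C}, \eqref{n} and Theorem \ref{th1}. Let $V,V'$ be the two solutions, and let $\delta$ denote differences. Let $\mathsf D$ be the sum of their dissipations $D$ at regularity $s+1$. Their energies at that regularity are $O(\varepsilon^2)$, and $\int_0^\infty\mathsf D\,dt\lesssim\varepsilon^2$. Write $\tilde Y_N,\tilde D_0,\tilde\cE_0$ for the functionals of Section 3 evaluated on $\delta V$, at regularity $s$, and put
$$X=\varepsilon\tilde D_0^{\frac12}+\mathsf D^{\frac12}\tilde Y_0.$$

We repeat the proof of Proposition \ref{hier} with $N=0$. By \eqref{p5} and the algebra property of $H^{s-1}$ and $H^s$,
\begin{align*}
\|\delta(\rho u)\|_{0,s}+\|\delta G\|_{0,s-1}+\|\delta(\nabla u\,qg)\|_{0,s}&\lesssim X,\\
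\|\dv\delta(\rho u)-u\cdot\nabla\delta\rho\|_{0,s}+\|\delta u\cdot\nabla g'\|_{0,s}&\lesssim X.
\end{align*}
The extra derivative of $V$ and $V'$ is used here. By \eqref{p2}, the two transport terms satisfy
$$|\langle u\cdot\nabla\delta\rho,\delta\rho\rangle_{1,s}|+|\langle u\cdot\nabla\delta g,\delta g\rangle_{0,s}|\lesssim\varepsilon\tilde D_0.$$
Finally, $\delta G$ is a sum of terms $\delta f\nabla h+f'\nabla\delta h$, so \eqref{p4} and \eqref{p5} give
$$|\langle\delta G,\delta u\rangle_{L^2}|\lesssim\mathsf D^{\frac12}\|\delta V\|_{L^4}^2+\tilde D_0^{\frac12}\sum\|f'\delta u\|\lesssim X\tilde D_0^{\frac12}.$$
Splitting the inner products as in \eqref{split} and \eqref{G0}, we obtain $\tilde\cE_0'+c_0\tilde D_0\lesssim X\tilde D_0^{1/2}$. For small $\varepsilon$ this implies $\tilde\cE_0'+\frac{c_0}2\tilde D_0\lesssim\mathsf D\tilde\cE_0$. Gr\"onwall's inequality yields
$$\sup_t\tilde Y_0^2+\int_0^\infty\tilde D_0\,dt\lesssim\tilde Y_0(0)^2\lesssim\|z-z'\|^2.$$
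Now $|\delta n|\lesssim(|\mathbf V|+|\mathbf V'|)|\delta\mathbf V|$, so \eqref{p4} gives $\|\delta n\|^2\lesssim\varepsilon\mathsf D^{1/2}\tilde Y_0\tilde Y_1$. Therefore $\int_0^\infty\|\delta n\|^2dt\lesssim\varepsilon^2\|z-z'\|^2$. We conclude as in \eqref{C}.
\end{proof}

\noindent\textbf{The proof of Theorem \ref{th4}:}

(i) If \eqref{star} holds, Lemma \ref{tail} gives $\|Z-e^{tA}Z_\infty\|=o(t^{-\frac\sigma2})$. Then $Z_\infty\in\Bs$ by Lemma \ref{lin}. Conversely, let $Z_\infty\in\Bs$. By \eqref{WZ} and Lemmas \ref{lin} and \ref{tail},
$$(1+t)^\sigma y(t)^2\leq C+o(1)M(t).$$
Hence $M$ is bounded, which is \eqref{star}. The statement about \eqref{two} follows from Lemma \ref{lower} with $z=Z_\infty$.

(ii) Here $\|n\|_{L^1}\lesssim y^2$ is integrable in time. Let $\mathbb M(t')=\int(\tau(K)-S)(t')\,dx$. The terms containing $\nabla(\rho u)$ have integral zero, so $\mathbb M=\int_0^\infty\mathbb M(t')dt'$. Consider
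$$|\xi|^{-1}\Big[1_{t'\leq|\xi|^{-2}}\,e^{-t'A(\xi)}\cN(t',\xi)-(0,i\mathbb M(t')\xi)\Big].$$
This is bounded by $C\|n(t')\|_{L^1}$. For fixed $t'$ it tends to zero as $\xi\to0$, by \eqref{Z} and the continuity of $\hat n(t',\cdot)$. Dominated convergence proves (ii).

(iii) Let $\|z_*\|\leq\varepsilon$. By Lemma \ref{lip}, $z\mapsto z_*-\mathcal C[z]$ is a contraction of the set of real $z=z^{low}$ with $\|z\|\leq2\varepsilon$. The solution generated by its fixed point has $Z_\infty=z_*$, and
\begin{align}\label{close}
\|z-z_*\|\lesssim\varepsilon^2.
\end{align}
To realize a given $\sigma>0$, take $\widehat{z_*}$ to be a small multiple of $1_{|\xi|\leq r_0}|\xi|^{\sigma-\frac d2}(1,0)$ and apply (i).

(iv) Fix a real Schwartz vector field $v$ with $\|v\|=1$ and spectrum in $\{1\leq|\xi|\leq2\}$. For small $0<\varepsilon\leq\kappa\leq r_0/2$, put
$$z_*=\big(0,\varepsilon\kappa^{\frac d2}v(\kappa x)\big).$$
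We consider two solutions: the one generated by $z=z_*$, and the one from (iii) with $Z_\infty=z_*$. Both satisfy (a) with $\sigma=1+\frac d2$, by Theorem \ref{th3} and by (i) respectively. So (ii) applies to both. We claim that $\mathbb M\neq0$ in both cases.

In the proof of this claim, the constants do not depend on $\varepsilon$ or $\kappa$. By \eqref{close},
$$E(0)\lesssim\varepsilon^2,\qquad Y_1(0)\lesssim\varepsilon\kappa,\qquad\|u_0\|\geq\tfrac34\varepsilon.$$
Since $s>2$, the second equation of \eqref{eq1} and Proposition \ref{stab} give $\|u_t\|\lesssim Y_1\lesssim\varepsilon\kappa$. Thus $\|u(t)\|\geq\frac\varepsilon2$ for $t\leq c/\kappa$, and $\int_0^\infty\!\int\varrho|u|^2dxdt\gtrsim\varepsilon^2/\kappa$. Also $p(\rho)\geq0$, because $\gamma\geq1$. Integrating the transport term by parts and using Lemma \ref{micro}, we find
$$\Big|\int\tau(\cL^{-1}H)\,dx\Big|\lesssim\|\nabla u\|\|g\|\lesssim D.$$
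Consequently $\operatorname{tr}\mathbb M\leq C\varepsilon^2-c\varepsilon^2/\kappa$, which is negative for small $\kappa$. This proves the claim.

The first solution has Schwartz data, $\widehat{Z_0}=0$ near the origin, and $\widehat{Z_\infty}=(0,i\mathbb M\xi)+o(|\xi|)$. Hence $Z_\infty\in\dot{\mathcal B}^{-1-d/2}_{2,\infty}$, and (i) gives \eqref{two} with $\sigma=1+\frac d2$. For the second solution $\widehat{Z_\infty}=0$ near the origin, so (a) holds for every $\sigma$. However, $\widehat{Z_0}=-(0,i\mathbb M\xi)+o(|\xi|)$, so (d) fails for every $\sigma>1+\frac d2$.\hfill$\Box$

\phantomsection
\addcontentsline{toc}{section}{\refname}
\begin{thebibliography}{99}
\small
\bibitem{Bra} L. Brandolese. Characterization of solutions to dissipative systems with sharp algebraic decay. \emph{SIAM J. Math. Anal.}, 48:1616--1633, 2016.
\bibitem{BSXZ} L. Brandolese, L.-Y. Shou, J. Xu and P. Zhang. Sharp decay characterization of solutions to the compressible Navier-Stokes equations. \emph{Adv. Math.}, 456:109905, 2024.
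\bibitem{Chang} K. W. Chang. Singular perturbations of a general boundary value problem. \emph{SIAM J. Math. Anal.}, 3:520--526, 1972.
\bibitem{CFLW1} Z. Chen, M. Fei, L. Liu and J. Wu. Sharp decay characterization for the incompressible Oldroyd-B model in critical $L^p$ spaces. arXiv:2605.13598.
\bibitem{CFLW2} Z. Chen, M. Fei, L. Liu and J. Wu. Sharp decay characterization for the Oldroyd-B system with only velocity dissipation. arXiv:2610.16228.
\bibitem{DX} R. Danchin and J. Xu. Optimal time-decay estimates for the compressible Navier-Stokes equations in the critical $L^p$ framework. \emph{Arch. Ration. Mech. Anal.}, 224:53--90, 2017.
\bibitem{DLY1} W. Deng, W. Luo and Z. Yin. Global strong solutions and large time behavior to a micro-macro model for compressible polymeric fluids near equilibrium. arXiv:2201.08655.
\bibitem{DLY2} W. Deng, W. Luo and Z. Yin. Large time behavior to a 2D micro-macro model for compressible polymeric fluids near equilibrium. arXiv:2303.16715.
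\bibitem{FM} Y. Fujigaki and T. Miyakawa. Asymptotic profiles of nonstationary incompressible Navier-Stokes flows in the whole space. \emph{SIAM J. Math. Anal.}, 33:523--544, 2001.
\bibitem{GW} Th. Gallay and C. E. Wayne. Invariant manifolds and the long-time asymptotics of the Navier-Stokes and vorticity equations on $\R^2$. \emph{Arch. Ration. Mech. Anal.}, 163:209--258, 2002.
\bibitem{GuoWang} Y. Guo and Y. Wang. Decay of dissipative equations and negative Sobolev spaces. \emph{Comm. Partial Differential Equations}, 37:2165--2208, 2012.
\bibitem{HZ09} L. He and P. Zhang. $L^2$ decay of solutions to a micro-macro model for polymeric fluids near equilibrium. \emph{SIAM J. Math. Anal.}, 40:1905--1923, 2009.
\bibitem{HNNP} M. Hieber, T. H. Nguyen, C. J. Niche and C. F. Perusato. The asymptotic behaviour of Oldroyd-B fluids is almost Newtonian. arXiv:2603.04700.
\bibitem{HZ95} D. Hoff and K. Zumbrun. Multi-dimensional diffusion waves for the Navier-Stokes equations of compressible flow. \emph{Indiana Univ. Math. J.}, 44:603--676, 1995.
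\bibitem{JLZ} N. Jiang, Y. Liu and T.-F. Zhang. Global classical solutions to a compressible model for micro-macro polymeric fluids near equilibrium. \emph{SIAM J. Math. Anal.}, 50:4149--4179, 2018.
\bibitem{LY} W. Luo and Z. Yin. The $L^2$ decay for the 2D co-rotation FENE dumbbell model of polymeric flows. arXiv:1710.08085.
\bibitem{LLY} Z. Luo, W. Luo and Z. Yin. Large time behavior of global strong solutions to the 2-D compressible FENE dumbbell model. arXiv:2107.10418.
\bibitem{LMY} Z. Luo, Z. Meng and Z. Yin. Global regularity and optimal decay estimates of large solutions to the compressible FENE system. arXiv:2408.00993.
\bibitem{MS} T. Miyakawa and M. E. Schonbek. On optimal decay rates for weak solutions to the Navier-Stokes equations in $\R^n$. \emph{Math. Bohem.}, 126:443--455, 2001.
\bibitem{NWZ} J. Ni, L. Wang and Z. Zhang. Compressible Navier-Stokes equations with a potential force: global well-posedness and optimal time-decay rates for arbitrarily large $L^2$ initial data. arXiv:2608.00465.
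\bibitem{Sch85} M. E. Schonbek. $L^2$ decay for weak solutions of the Navier-Stokes equations. \emph{Arch. Rational Mech. Anal.}, 88:209--222, 1985.
\bibitem{Sch09} M. E. Schonbek. Existence and decay of polymeric flows. \emph{SIAM J. Math. Anal.}, 41:564--587, 2009.
\bibitem{Ska} Z. Skal\'ak. On the characterization of the Navier-Stokes flows with the power-like energy decay. \emph{J. Math. Fluid Mech.}, 16:431--446, 2014.
\bibitem{Wie} M. Wiegner. Decay results for weak solutions of the Navier-Stokes equations on $\R^n$. \emph{J. London Math. Soc. (2)}, 35:303--313, 1987.
\end{thebibliography}
\end{document}
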